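\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Finv}{\mathcal F^{-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Fej\'er's theorem fails on most convex bodies]
{Fej\'er's theorem fails on most convex bodies, already in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the expansion of a function in orthogonal polynomials with respect to Lebesgue measure on a convex body $K\subset\R^d$, $d\ge2$. For most $K$ in the sense of Baire category, we show that some continuous function has an expansion that is not Abel summable at any point of a dense subset of $\partial K$. For the same bodies, the Abel means, and hence the Ces\`aro means of every order, are not uniformly bounded on $L^p(K)$ when $|1/p-1/2|\ge1/d$. In particular, the analogue of Fej\'er's theorem is false for planar convex bodies.
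\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^d$ be a convex body, that is, a compact convex set with nonempty interior. Let $\Pi_k$ be the space of polynomials of total degree at most $k$, and let $\proj_k$ be the orthogonal projection of $L^2(K)$ onto $\Pi_k\ominus\Pi_{k-1}$. The Ces\`aro means of order $\delta\ge0$ of the expansion $f\sim\sum_k\proj_kf$ are
\[
S_n^\delta f=\binom{n+\delta}{n}^{-1}\sum_{k=0}^n\binom{n-k+\delta}{n-k}\proj_kf .
\]
We say that \emph{Fej\'er's theorem holds on $K$} if there is a $\delta$ such that $S_n^\delta f\to f$ uniformly for every $f\in C(K)$.

On an interval this is the Legendre expansion, and every $\delta>1/2$ works \cite[Chapter IX]{Sz}. On the ball, Xu \cite{X2} showed that every $\delta>d/2$ works. Fej\'er's theorem also holds on the simplex \cite{X1,DX}, the cube \cite{LX}, the cylinder \cite{Wa} and the circular cone \cite{X3}. All these results rest on closed formulas for the reproducing kernels, which are available on very few domains. The same restriction applies to the highly localized kernels used in approximation theory; see the survey \cite{X4}, and \cite{DuX} for general background.

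This paper addresses the question whether Fej\'er's theorem holds on every convex body. We treat several summation methods at once. Fix a real Schwartz function $\eta$ on $\R$ that does not vanish identically on $(0,\infty)$, and put
\begin{equation}\label{e1.1}
A_nf=\sum_{k=0}^\infty\eta(k/n)\proj_kf,\qquad n=1,2,\dots .
\end{equation}
By Markov's inequality on convex bodies \cite{Wi}, the kernel of $\proj_k$ is $O(k^{2d})$. So $A_n$ has a continuous symmetric kernel and is defined on $L^1(K)$. If $\eta(t)=e^{-t}$ for $t\ge0$, the $A_n$ are Abel means. If $\eta$ has compact support and equals $1$ near $0$, they are smooth de la Vall\'ee Poussin means.

With the Hausdorff metric, the convex bodies in $\R^d$ form a Baire space. Our result is as follows.

\begin{theorem}\label{th1.1}
Let $d\ge2$ and let $A_n$ be given by \eqref{e1.1}. There is a dense $G_\delta$ set of convex bodies $K\subset\R^d$ with the following two properties.
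\begin{itemize}
\item[(i)] There is $f\in C(K)$ such that $\sup_n|A_nf(x)|=\infty$ for all $x$ in a dense $G_\delta$ subset of $\partial K$.
\item[(ii)] If $1\le p\le\infty$ and $|1/p-1/2|\ge1/d$, there is $f\in L^p(K)$ such that $\sup_n\|A_nf\|_p=\infty$.
\end{itemize}
\end{theorem}

The Abel means are averages of the Ces\`aro means:
\[
\sum_{k\ge0} r^k\proj_kf=(1-r)^{\delta+1}\sum_{n\ge0}\binom{n+\delta}{n}r^nS_n^\delta f .
\]
Therefore (i) and (ii) also hold with $S_n^\delta$ in place of $A_n$, for all $\delta$ simultaneously. Thus $d=1$ is the only dimension in which Fej\'er's theorem holds on every convex body. Since most convex bodies are strictly convex with $C^1$ boundary \cite{Kl}, the counterexample can be taken of this kind. Theorem~\ref{th3.2} below also shows that a planar counterexample arises from the quarter disc by an arbitrarily small $C^2$ deformation of its arc. We do not know whether the range in (ii) is optimal, and we prove nothing about polygons or about bodies with $C^\infty$ boundary.

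The closest earlier work concerns scaling limits of the reproducing kernels at interior points. Kro\'o and Lubinsky \cite{KL} found these limits for the ball and the simplex, and Huang \cite{Hu} recently found them for all centrally symmetric convex bodies. We take a scaling limit at a corner instead. The proof, given in Section~3, combines three facts.

First, the substitution $x_i=|z_i|^2$, $z_i\in\R^2$, turns a simplicial corner of $K\subset[0,\infty)^d$ into the centre of a symmetric set in $\R^{2d}$. This is a variant of the usual passage from the simplex to the ball \cite{DuX}. After rescaling, $A_n$ tends to the Fourier multiplier $\eta(h_K)$, where
\begin{equation}\label{e1.2}
h_K(\zeta)=\max_{x\in K}\sum_{i=1}^d|\zeta_i|\sqrt{x_i},\qquad\zeta=(\zeta_1,\dots,\zeta_d)\in(\R^2)^d .
\end{equation}
Deducing divergence from such a limit is the transplantation method of Mityagin and of Kenig, Stanton and Tomas \cite{KST}.

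Second, $h_K$ depends on the part of $\partial K$ opposite to the corner, and convexity still allows small $C^2$ perturbations of it.

Third, two bounded derivatives just fail to make a function an $L^p$ multiplier on $\R^{2d}$ when $|1/p-1/2|=1/d$. In the plane this borderline case is the only one available. We reach it by adding $J$ oscillations, each of size $J^{-1/2}$ in $C^2$, arranged so that their sum stays bounded, as in a bounded martingale or a complex Riesz product.

\section{Preliminaries}

We write $\widehat F(\zeta)=\int F(z)e^{-iz\cdot\zeta}\,dz$ and denote the inverse transform by $\Finv$. The indicator function of a set $Y$ is $\one_Y$. A function on $(\R^2)^d$ is \emph{polyradial} if it depends only on $|z_1|,\dots,|z_d|$. From now on $d\ge2$ and
\[
q=\frac{2d}{d+2},\qquad\text{so that}\quad 1\le q<2\quad\text{and}\quad\frac1q-\frac12=\frac1d .
\]

For convex $Y$, the first lemma is essentially the case of the centre in Huang's theorem \cite[Theorem 1.1]{Hu}. We need it for star-shaped sets, so we include a proof. It has the same two halves as Huang's: a restriction on the spectrum of limits, and an approximation by Chebyshev ridge polynomials.

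\begin{lemma}\label{le2.1}
Let $Y\subset\R^m$ be a nonempty compact set with $sY\subset\operatorname{int}Y$ for $-1<s<1$, and put $h(\zeta)=\max_{v\in Y}|\zeta\cdot v|$. For $\lambda\ge1$ and $t>0$, let $E_{\lambda,t}$ and $E_t$ be the orthogonal projections of $L^2(\R^m)$ onto
\[
V_{\lambda,t}=\{P\one_{\lambda Y}:\deg P\le t\lambda\}
\qquad\text{and}\qquad
V_t=\{g:\supp\widehat g\subset\{h\le t\}\}.
\]
Then, for $F\in L^2(\R^m)$, we have $E_{\lambda,t}F\to E_tF$ in $L^2$ and at every point as $\lambda\to\infty$. Moreover, with $c,C>0$ depending only on $Y$,
\begin{equation}\label{e2.1}
|E_{\lambda,t}F(z)|\le C(1+t)^{m/2}\|F\|_2,\qquad|z|\le c\lambda .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: weak limits lie in $V_t$.} Suppose that $g_\lambda=P_\lambda\one_{\lambda Y}\in V_{\lambda,t}$, $\|g_\lambda\|_2\le1$, and $g_\lambda\to g$ weakly along a sequence $\lambda\to\infty$. Fix $\phi\in C_c^\infty(\R^m)$, $z\in\R^m$, $v\in Y$ and $0<\theta<1$. The functions $g_\lambda*\phi$ are uniformly bounded and uniformly Lipschitz, and they tend to $g*\phi$ pointwise. Hence
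\[
Q_\lambda(s)=(g_\lambda*\phi)\Big(z-\theta\lambda\sin\Big(\frac{s}{\theta\lambda}\Big)v\Big),\qquad s\in\R,
\]
converges boundedly to $(g*\phi)(z-sv)$.

The segment $[-\theta v,\theta v]$ lies in $\operatorname{int}Y$. So for large $\lambda$ we may replace $g_\lambda*\phi$ by the polynomial $P_\lambda*\phi$ in the definition of $Q_\lambda$. This shows that $Q_\lambda$ is a trigonometric polynomial with frequencies in $[-t/\theta,t/\theta]$. If $\rho$ is a Schwartz function on $\R$ and $\widehat\rho$ vanishes on this interval, then $\int Q_\lambda\rho=0$. In the limit,
\[
\int(g*\phi)(z-sv)\rho(s)\,ds=0\qquad\text{for all }z .
\]
Thus $\widehat g(\zeta)\widehat\phi(\zeta)\widehat\rho(\zeta\cdot v)=0$ almost everywhere. Varying $\phi$, $\rho$, $\theta$ and $v$ gives $g\in V_t$.

\emph{Step 2: approximation of elements of $V_t$.} Let $\widehat g\in C_c^\infty$ be supported in $\{h\le t'\}$ for some $0<t'<t$. Such functions $g$ are dense in $V_t$. The functions
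\[
e_k(s)=\cos(2k\arcsin s)+i\sin((2k+1)\arcsin s),\qquad
u_k(s)=\frac{\sin((2k+1)\arcsin s)}{(2k+1)s}
\]
are polynomials of degrees $2k+1$ and $2k$. On $[-1,1]$ they satisfy $|e_k|\le2$ and $|u_k(s)|\le\min\{1,|(2k+1)s|^{-1}\}$. Choose $R$ with $Y\subset[-R,R]^m$, and $\ve>0$ with $t'+mR\ve<t$. Let $k=\lfloor t'\lambda/2\rfloor$ and $l=\lfloor R\ve\lambda/2\rfloor$. Writing $z=(z^1,\dots,z^m)$, put
\[
P_\lambda(z)=\prod_{j=1}^mu_l\Big(\frac{z^j}{R\lambda}\Big)\cdot\frac1{(2\pi)^m}\int\widehat g(\zeta)\,e_k\Big(\frac{\zeta\cdot z}{t'\lambda}\Big)d\zeta .
\]
For large $\lambda$ we have $\deg P_\lambda\le t\lambda$. On $\lambda Y$ we have $|P_\lambda(z)|\le C_{g,\ve}\prod_j(1+|z^j|)^{-1}$. By dominated convergence,
\[
P_\lambda\one_{\lambda Y}\longrightarrow g(z)\prod_{j=1}^m\frac{\sin\ve z^j}{\ve z^j}\qquad\text{in }L^2 .
\]
Letting $\ve\to0$, we find that the distance from $g$ to $V_{\lambda,t}$ tends to $0$.

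Step 2 gives $E_{\lambda,t}F\to F$ for $F\in V_t$. For $F\perp V_t$, Step 1 gives $\|E_{\lambda,t}F\|_2^2=\langle E_{\lambda,t}F,F\rangle\to0$. This proves the convergence in $L^2$.

\emph{Step 3: pointwise bounds.} The set $Y$ contains a cube $[-2c,2c]^m$. On $[-1/2,1/2]$, the orthonormal Legendre polynomial of degree $k$ is $O(1)$ and its derivative is $O(k)$ \cite[Chapter VII]{Sz}. Expanding a polynomial $P$ of degree at most $t\lambda$ in products of Legendre polynomials on $[-2c\lambda,2c\lambda]^m$, we get
\[
|P(z)|+t^{-1}|\nabla P(z)|\le C(1+t)^{m/2}\|P\|_{L^2(\lambda Y)},\qquad|z|\le c\lambda .
\]
This gives \eqref{e2.1}. It also gives equicontinuity, so the convergence in $L^2$ is locally uniform.
\end{proof}

The second lemma concerns the phase function
\begin{equation}\label{e2.2}
\vartheta(\zeta)=\sum_{i=1}^{d-1}\log\frac{|\zeta_i|}{|\zeta_d|},\qquad\zeta\in\Omega:=(\R^2\setminus\{0\})^d .
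\end{equation}

\begin{lemma}\label{le2.2}
Let $Z\subset\Omega$ be compact.
\begin{itemize}
\item[(i)] Suppose that the smooth functions $R_k$, $k\ge1$, are supported in $Z$ and that $\|\partial^\alpha R_k\|_\infty=O(k^{|\alpha|})$ for every $\alpha$. Then $\|\Finv R_k\|_q=O(k^2)$.
\item[(ii)] Let $b\not\equiv0$ be real, smooth and supported in $Z$, and put $g_k=k^{-2}\Finv(b\cos k\vartheta)$. Then $g_k$ is bounded in $L^q$, tends to $0$ uniformly, and
\[
\liminf_{k\to\infty}\|g_k\|_q^q\ge c_Z\|b\|_2^2\,\|b\|_\infty^{q-2},
\]
where $c_Z>0$ does not depend on $b$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Plancherel's theorem, $(1+|z|/k)^{2d}\Finv R_k$ is bounded in $L^2(\R^{2d})$. The $L^d(\R^{2d})$ norm of $(1+|z|/k)^{-2d}$ equals $Ck^2$. Since $1/q=1/2+1/d$, H\"older's inequality gives the claim.

(ii) Boundedness in $L^q$ follows from (i). We have
\[
\nabla\vartheta(\zeta)=\Big(\frac{\zeta_1}{|\zeta_1|^2},\dots,\frac{\zeta_{d-1}}{|\zeta_{d-1}|^2},-(d-1)\frac{\zeta_d}{|\zeta_d|^2}\Big),
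\]
which is a diffeomorphism of $\Omega$. So for each $y\in\R^{2d}$ the phase $y\cdot\zeta\pm\vartheta(\zeta)$ has at most one critical point, and that point is nondegenerate. We apply stationary phase in $2d$ variables with the parameter $y=z/k$, and integrate by parts when there is no critical point near $Z$ \cite[Theorems 7.7.1 and 7.7.6]{Ho}. This yields
\[
\|g_k\|_\infty\le k^{-d-2}\big(C_Z\|b\|_\infty+O(k^{-1})\big).
\]
As $\nabla\vartheta\ne0$, we also have $k^4\|g_k\|_2^2\to\frac12(2\pi)^{-2d}\|b\|_2^2$. The lower bound now follows from $\|g_k\|_2^2\le\|g_k\|_q^q\|g_k\|_\infty^{2-q}$, because $(d+2)(2-q)=4$.
\end{proof}

\section{Proof of Theorem~\ref{th1.1}}

For a convex body $K$ and $x\in K$, define
\[
L_K(x)=\sup_n\ \sup_{f\in C(K),\,\|f\|_\infty\le1}|A_nf(x)|,\qquad
M(K)=\sup_n\|A_n\|_{L^q(K)\to L^q(K)} .
\]
Both quantities are invariant under affine changes of variables.

\begin{lemma}\label{le3.1}
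The functions $(K,x)\mapsto L_K(x)$ and $K\mapsto M(K)$ are lower semicontinuous.
\end{lemma}

\begin{proof}
By density of polynomials, they are the suprema of $|A_nP(x)|/\|P\|_{C(K)}$ and of $\|A_nP\|_{L^q(K)}/\|P\|_{L^q(K)}$ over all $n$ and all polynomials $P\ne0$. For fixed $n$ and $P$, the coefficients of $A_nP$ are continuous functions of finitely many moments of $K$. So both ratios are continuous.
\end{proof}

Theorem~\ref{th1.1} will be derived from the following statement about bodies with a corner.

\begin{theorem}\label{th3.2}
Let $K_0$ be a convex body such that
\begin{equation}\label{e3.1}
[0,c]^d\subset K_0\subset[0,\infty)^d\qquad\text{for some }c>0 .
\end{equation}
Let $a\in\partial K_0\cap(0,\infty)^d$. Suppose that near $a$ the boundary is $C^\infty$ with positive Gaussian curvature, and that the outer normal at $a$ has positive coordinates. Then arbitrarily small $C^2$ deformations of $\partial K_0$ near $a$ produce convex bodies $K$ with
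\[
L_K(0)=M(K)=\infty .
\]
\end{theorem}

We first explain how this implies Theorem~\ref{th1.1}. Let $K_1$ be a convex body with $C^\infty$ boundary of positive curvature. Such bodies are dense \cite[Section 3.4]{Sc}. Let $x_1\in\partial K_1$ have outer normal $\nu$. Choose $o\in\operatorname{int}K_1$ close to $x_1$ and linearly independent vectors $\nu_1,\dots,\nu_d$ close to $\nu$. Put
\[
y_i(x)=(o-x)\cdot\nu_i,\qquad K_0=\{x\in K_1:y_i(x)\ge0\text{ for all }i\}.
\]
As $o\to x_1$ and $\nu_i\to\nu$, every interior point of $K_1$ eventually lies in $K_0$, so $K_0\to K_1$. In the coordinates $y$, the body $K_0$ satisfies \eqref{e3.1}. Let $a$ maximize $y_1+\dots+y_d$ on $K_1$. It is close to the point of $\partial K_1$ with normal $-\nu$, so all $y_i(a)$ are positive, and the normal at $a$ in the coordinates $y$ is parallel to $(1,\dots,1)$. Hence Theorem~\ref{th3.2} applies. We conclude that the pairs $(K,x)$ with $L_K(x)=M(K)=\infty$ are dense among all pairs with $x\in\partial K$.

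Let $B$ be an open ball with rational centre and radius, and let $N\ge1$ be an integer. Let $\mathcal G_{B,N}$ consist of the bodies $K$ with $M(K)>N$ for which either $\partial K\cap\overline B=\emptyset$, or $L_K(x)>N$ at some $x\in\partial K\cap2B$. This set is open, by Lemma~\ref{le3.1} and the continuous dependence of $\partial K$ on $K$. It is dense by the previous paragraph. Let $K$ belong to all the sets $\mathcal G_{B,N}$.

Each set $\{x\in\partial K:L_K(x)>N\}$ is then open and dense in $\partial K$. So $L_K=\infty$ on a countable dense subset of $\partial K$. By the Banach--Steinhaus and Baire theorems, one function $f\in C(K)$ has $\sup_n|A_nf|=\infty$ at all points of this subset. The set where this supremum is infinite is a $G_\delta$, which proves (i).

Next, $M(K)=\infty$, while the $A_n$ are uniformly bounded on $L^2(K)$. By the Riesz--Thorin theorem they are not uniformly bounded on $L^p(K)$ for any $1\le p\le q$. By the symmetry of their kernels, the same holds for $q'\le p\le\infty$. The Banach--Steinhaus theorem gives (ii).

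\medskip

To prove Theorem~\ref{th3.2}, we parametrize the deformations of $K_0$ by their effect on the function \eqref{e1.2}. Write $x=(x',x_d)$. Near $a$, the body $K_0$ is given by $x_d\le\psi(x')$, where $\psi$ is smooth and positive, $\partial_i\psi<0$ and $D^2\psi<0$. For $u$ near $u_0=(\sqrt{a_1},\dots,\sqrt{a_{d-1}})$, put
\[
G(u)=-\psi(u_1^2,\dots,u_{d-1}^2)^{1/2}.
\]
The Hessian of $\psi(u_1^2,\dots,u_{d-1}^2)$ has entries $4u_iu_j\partial_i\partial_j\psi+2\delta_{ij}\partial_i\psi$ and is negative definite. Therefore $D^2G>0$. Also, $t_0=\nabla G(u_0)$ has positive coordinates. Let $H_0$ be the local Legendre transform of $G$. It is smooth with $D^2H_0>0$ on the closure of a small ball $U$ centred at $t_0$, and we may assume $\overline U\subset(0,\infty)^{d-1}$.

Let $U'$ be the concentric ball of half the radius, and let $\mathcal B$ be the closure of $C_c^\infty(U')$ in the real space $C^2(\overline U)$. For a small $\sigma>0$ put
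\[
\mathcal B_\sigma=\{\gamma\in\mathcal B:\|\gamma\|_{C^2}<\sigma\}.
\]
Let $\gamma\in\mathcal B_\sigma$ and $H=H_0+\gamma$. Then $D^2H>0$. The map $\nabla H\circ(\nabla H_0)^{-1}$ is a compactly supported, $C^1$-small perturbation of the identity, so $\nabla H$ is a $C^1$ diffeomorphism of $U$ onto $\nabla H_0(U)$. The Legendre transform $G_\gamma$ of $H$ satisfies
\[
G_\gamma(\nabla H(t))=t\cdot\nabla H(t)-H(t),\qquad\nabla G_\gamma=(\nabla H)^{-1},\qquad D^2G_\gamma=(D^2H)^{-1}\circ(\nabla H)^{-1}.
\]
Thus $G_\gamma=G$ outside a fixed compact subset of $\nabla H_0(U)$, and $G_\gamma\to G$ in $C^2$ as $\gamma\to0$.

Let $K_\gamma$ be obtained from $K_0$ by replacing $\psi$ with
\[
\psi_\gamma(x')=G_\gamma(\sqrt{x_1},\dots,\sqrt{x_{d-1}})^2 .
\]
Then $\psi_\gamma\to\psi$ in $C^2$ as $\gamma\to0$. For small $\sigma$ we have $D^2\psi_\gamma<0$. So the compact connected set $K_\gamma$ is locally convex, and hence convex by the Tietze--Nakajima theorem. It still satisfies \eqref{e3.1} for some $c>0$.

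Fix $t\in U$ and consider the function $\sum_{i<d}t_i\sqrt{x_i}+\sqrt{x_d}$ on $K_\gamma$. It increases with $x_d$, and on the graph of $\psi_\gamma$ it equals $t\cdot u-G_\gamma(u)$, where $u_i=\sqrt{x_i}$. So it has a local maximum with value $H(t)$ at the point of the graph where $u=\nabla H(t)$. The function is concave, so this maximum is global. Writing $h_\gamma=h_{K_\gamma}$, we have proved that
\begin{equation}\label{e3.2}
h_\gamma(\zeta)=|\zeta_d|\,(H_0+\gamma)(t(\zeta)),\qquad
t(\zeta):=\frac{(|\zeta_1|,\dots,|\zeta_{d-1}|)}{|\zeta_d|},
\end{equation}
whenever $\zeta\in\Omega$ and $t(\zeta)\in U$.

Fix $\chi\in C_c^\infty(U')$ with $0\le\chi\le1$ and $\chi=1$ near $t_0$. Since $h_0$ is positive and homogeneous, there is $\zeta^0\in\Omega$ with $t(\zeta^0)=t_0$ and $\eta'(h_0(\zeta^0))\ne0$. After decreasing $\sigma$, we can therefore fix $c_0>0$ and a nonzero polyradial $\beta\in C_c^\infty(\Omega)$ with $0\le\beta\le1$ such that
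\begin{equation}\label{e3.3}
\chi(t(\zeta))=1\quad\text{and}\quad|\eta'(h_\gamma(\zeta))|\ge c_0
\qquad\text{for }\zeta\in Z:=\supp\beta,\ \ \gamma\in\mathcal B_\sigma .
\end{equation}
Define
\[
\Phi(\gamma)=\big\|\Finv\big(\beta\,\eta(h_\gamma)\big)\big\|_{L^q(\R^{2d})}\in[0,\infty].
\]
Theorem~\ref{th3.2} now reduces to the next two lemmas.

\begin{lemma}\label{le3.3}
Let $K$ be a convex body with $[0,c]^d\subset K\subset[0,\infty)^d$ for some $c>0$. Then
\[
\big\|\Finv\big(\beta\,\eta(h_K)\big)\big\|_q\le\|\Finv\beta\|_q\,\min\{L_K(0),M(K)\}.
\]
\end{lemma}

\begin{lemma}\label{le3.4}
The function $\Phi$ is unbounded on every nonempty open subset of $\mathcal B_\sigma$.
\end{lemma}

Indeed, $\Phi$ is lower semicontinuous by \eqref{e3.2} and Fatou's lemma. By Lemma~\ref{le3.4} and Baire's theorem, $\Phi(\gamma)=\infty$ on a dense subset of $\mathcal B_\sigma$. For these $\gamma$, Lemma~\ref{le3.3} gives $L_{K_\gamma}(0)=M(K_\gamma)=\infty$.

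\subsection{Proof of Lemma~\ref{le3.3}}
Let $\Lambda(z)=(|z_1|^2,\dots,|z_d|^2)$ for $z\in(\R^2)^d$, and put $Y=\Lambda^{-1}(K)$. The map $\Lambda$ carries Lebesgue measure on $\R^{2d}$ to $\pi^d$ times Lebesgue measure on $[0,\infty)^d$. Moreover $\max_{v\in Y}|\zeta\cdot v|=h_K(\zeta)$.

We check the hypothesis of Lemma~\ref{le2.1}. Clearly $0\in\operatorname{int}Y$. Let $x\in K$ and $0<|s|<1$. If $r$ is slightly smaller than $s^2$, then $rx+(1-r)[0,c]^d$ is contained in $K$ and is a neighbourhood of $s^2x$ relative to $[0,\infty)^d$. Hence $sY\subset\operatorname{int}Y$.

Let $F$ be a polyradial Schwartz function. Define $f_n\in C(K)$ by
\[
f_n\big(\Lambda(z/2n)\big)=F(z),\qquad z\in2nY .
\]
The projection $E_{2n,t}$ commutes with rotations in each variable $z_i$, so $E_{2n,t}F$ is polyradial. The polyradial polynomials of degree at most $2tn$ are exactly the functions $P\circ\Lambda$ with $\deg P\le tn$. It follows that
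\begin{equation}\label{e3.4}
E_{2n,t}F(z)=\sum_{k\le tn}(\proj_kf_n)\big(\Lambda(z/2n)\big),\qquad z\in2nY .
\end{equation}
Since $\eta(k/n)=-\int_{k/n}^\infty\eta'(t)\,dt$, we obtain
\[
T_nF(z):=-\int_0^\infty\eta'(t)E_{2n,t}F(z)\,dt=(A_nf_n)\big(\Lambda(z/2n)\big),\qquad z\in2nY,
\]
and $T_nF=0$ outside $2nY$. Consequently,
\begin{equation}\label{e3.5}
\|T_nF\|_q\le M(K)\|F\|_q,\qquad|T_nF(0)|\le L_K(0)\|F\|_\infty .
\end{equation}
By Lemma~\ref{le2.1} and dominated convergence in $t$, for every $z$ we have
\[
T_nF(z)\longrightarrow-\int_0^\infty\eta'(t)E_tF(z)\,dt=(W*F)(z),\qquad W:=\Finv\big(\eta(h_K)\big).
\]
The function $W$ is bounded, continuous and polyradial, because $\eta(h_K)$ is integrable and polyradial.

Take $F=\Finv\beta$. The first inequality in \eqref{e3.5} and Fatou's lemma give the bound with $M(K)$. The second inequality gives $|\int WF|\le L_K(0)\|F\|_\infty$ for all polyradial Schwartz functions $F$. By averaging over rotations it holds for all Schwartz functions. Hence $\|W\|_1\le L_K(0)$, and Young's inequality gives the bound with $L_K(0)$.
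\qed

\subsection{Proof of Lemma~\ref{le3.4}}
It is enough to show that $\Phi$ is unbounded near every $\gamma_0\in C_c^\infty(U')\cap\mathcal B_\sigma$. Let $\kappa>0$ be small, let $J\ge2$ be an integer, and put
\[
\ve=(2J)^{-1/2},\qquad\varphi(t)=\sum_{i=1}^{d-1}\log t_i .
\]
We regard functions of $t\in U$ also as functions of $\zeta$, through $t=t(\zeta)$. In this sense $\varphi$ is the phase $\vartheta$ of \eqref{e2.2}.

Starting from $\gamma_0$ and $\tau_0=0$, define smooth functions on $U$ for $j=1,\dots,J$ by
\begin{align}
\tau_j&=\tau_{j-1}+\ve(1-\tau_{j-1}^2)\cos(k_j\varphi),\label{e3.6}\\
\gamma_j&=\gamma_{j-1}-\kappa k_j^{-2}\chi\,\ve(1-\tau_{j-1}^2)\cos(k_j\varphi).\label{e3.7}
\end{align}
The frequencies $k_1,k_2,\dots,k_J$ are chosen in this order. Each of the three steps below imposes a condition on $k_j$, and each condition holds for all large $k_j$ once $k_1,\dots,k_{j-1}$ are fixed. Since $\ve\le1/2$ and $|s|+(1-s^2)/2\le1$ on $[-1,1]$, induction gives $|\tau_j|\le1$.

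\medskip
\noindent\emph{Step 1: the functions $\gamma_j$ stay close to $\gamma_0$.} As $k_j\to\infty$, we have $\gamma_j-\gamma_{j-1}\to0$ in $C^1$, and
\[
D^2(\gamma_j-\gamma_{j-1})-\kappa\chi\,(\tau_j-\tau_{j-1})\,\nabla\varphi\otimes\nabla\varphi\longrightarrow0
\]
uniformly. We require both errors to be at most $\kappa/J$. The main terms telescope and $|\tau_j|\le1$, so
\begin{equation}\label{e3.8}
\|\gamma_j-\gamma_0\|_{C^2}\le C\kappa,\qquad j\le J,
\end{equation}
with $C$ independent of $J$ and $\kappa$. For small $\kappa$, all the $\gamma_j$ therefore lie in $\mathcal B_\sigma$.

\medskip
\noindent\emph{Step 2: the amplitudes do not die out.} Let $d\mu=\|\beta\|_2^{-2}\beta^2\,d\zeta$, a probability measure. Square \eqref{e3.6} and integrate. Since $\nabla\vartheta\ne0$, as $k_j\to\infty$ we get
\[
\int\tau_j^2\,d\mu\longrightarrow\int\tau_{j-1}^2\,d\mu+\frac{\ve^2}2\int(1-\tau_{j-1}^2)^2\,d\mu .
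\]
So we may require $\int\tau_j^2\,d\mu\le j\ve^2\le1/2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e3.9}
\int(1-\tau_j^2)^2\,d\mu\ge\frac14,\qquad0\le j\le J .
\end{equation}

\medskip
\noindent\emph{Step 3: each oscillation increases $\Phi^q$.} Write $k=k_j$. By \eqref{e3.2}, \eqref{e3.3} and \eqref{e3.7}, on $Z$ we have
\[
h_{\gamma_j}=h_{\gamma_{j-1}}-k^{-2}\kappa\ve\,|\zeta_d|\,(1-\tau_{j-1}^2)\cos k\vartheta .
\]
Taylor's formula with integral remainder gives
\begin{equation}\label{e3.10}
\beta\,\eta(h_{\gamma_j})=\beta\,\eta(h_{\gamma_{j-1}})-k^{-2}b_j\cos k\vartheta+k^{-4}R_k ,
\end{equation}
where
\[
b_j=\kappa\ve\,\beta\,\eta'(h_{\gamma_{j-1}})\,|\zeta_d|\,(1-\tau_{j-1}^2)
\]
does not depend on $k$, and $R_k$ satisfies the hypothesis of Lemma~\ref{le2.2}(i). By \eqref{e3.3} and \eqref{e3.9},
\begin{equation}\label{e3.11}
\|b_j\|_\infty\le C\kappa\ve,\qquad\|b_j\|_2\ge c\kappa\ve,
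\end{equation}
with positive constants independent of $j$, $J$ and $\kappa$.

Apply $\Finv$ to \eqref{e3.10}. The first term on the right becomes a Schwartz function $F$ that does not depend on $k$, with $\|F\|_q=\Phi(\gamma_{j-1})$. The third becomes $O(k^{-2})$ in $L^q$, by Lemma~\ref{le2.2}(i). The second becomes $-g_k$, where $g_k$ is as in Lemma~\ref{le2.2}(ii) with $b=b_j$. As $g_k$ is bounded in $L^q$ and tends to $0$ pointwise, the Brezis--Lieb lemma \cite{BL} gives
\[
\|F-g_k\|_q^q=\|F\|_q^q+\|g_k\|_q^q+o(1).
\]
By Lemma~\ref{le2.2}(ii) and \eqref{e3.11}, we may therefore require
\begin{equation}\label{e3.12}
\Phi(\gamma_j)^q\ge\Phi(\gamma_{j-1})^q+c_1(\kappa\ve)^q,
\end{equation}
where $c_1>0$ is independent of $j$, $J$ and $\kappa$.

\medskip
Summing \eqref{e3.12} over $j$, we obtain
\[
\Phi(\gamma_J)^q\ge c_1\,2^{-q/2}\kappa^q\,J^{1-q/2}.
\]
Since $q<2$, this tends to infinity with $J$ for each fixed $\kappa$. On the other hand, \eqref{e3.8} keeps $\gamma_J$ within distance $C\kappa$ of $\gamma_0$. As $\kappa$ can be taken arbitrarily small, Lemma~\ref{le3.4} follows, and with it Theorems~\ref{th3.2} and~\ref{th1.1}.
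\qed

\section{Extensions}

The limit multiplier $\eta(h_K)$ does not change when Lebesgue measure is multiplied by a positive continuous density. So no such density, fixed in advance, restores Fej\'er's theorem on all convex bodies. Let $w$ be a positive continuous function on $\R^d$. Let $\proj_k^w$ be the orthogonal projection onto $\Pi_k\ominus\Pi_{k-1}$ in $L^2(K,w\,dx)$, and put
\[
A_n^wf=\sum_{k=0}^\infty\eta(k/n)\proj_k^wf .
\]

\begin{theorem}\label{th4.1}
For every positive continuous function $w$ on $\R^d$, $d\ge2$, Theorem~\ref{th1.1} holds with $A_n^w$ in place of $A_n$.
\end{theorem}

\begin{proof}
Define $L_K$ and $M(K)$ with $A_n^w$, keeping the unweighted norms. The operators $A_n^w$ are self-adjoint and uniformly bounded on $L^2(K,w\,dx)$, and the weighted and unweighted norms are equivalent. An affine change of variables replaces $w$ by another positive continuous function. Lemma~\ref{le3.1} holds with the same proof. So only Lemma~\ref{le3.3} has to be checked.

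We may assume that $w(0)=1$. Put $\omega_n(z)=w(\Lambda(z/2n))^{1/2}$ on $2nY$, and $\omega_n=1$ elsewhere. These functions are bounded above and below uniformly in $n$, and they tend to $1$ locally uniformly. Hence multiplication by $\omega_n$, and by $\omega_n^{-1}$, tends strongly to the identity on $L^2(\R^{2d})$. The conclusions of Steps 1 and 2 in the proof of Lemma~\ref{le2.1} therefore hold for the spaces $\omega_nV_{2n,t}$. So the orthogonal projections $E'_{n,t}$ onto these spaces tend strongly to $E_t$.

The operators $\omega_n^{-1}E'_{n,t}\,\omega_n$ are then bounded uniformly in $n$ and $t$, take values in $V_{2n,t}$, and tend strongly to $E_t$. By Step 3 of the same proof, they satisfy \eqref{e2.1} and converge pointwise. They also satisfy \eqref{e3.4} with $\proj_k^w$ in place of $\proj_k$. The rest of the proof of Lemma~\ref{le3.3} is unchanged.
\end{proof}

\end{document}
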